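\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,latexsym}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Tight bounds on the density of saturated $k$-plane drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A drawing of a graph is $k$-plane if no edge has more than $k$ crossings, and simple if any two edges meet at most once.
Auer et al.\ found saturated simple $2$-plane drawings with $\frac43n+O(1)$ edges. For $k\ge3$, Klute and Parada found saturated simple $k$-plane drawings with $\frac{2}{k-1}n+O(1)$ edges.
The best lower bounds were $n-1$ and $\frac{2}{k+2}n-O(1)$, respectively.

We prove that these constructions are optimal, up to an additive constant, for $2\le k\le 10$ and for every odd $k\ge3$.
For the remaining $k$, we determine the coefficient of $n$ to within $0.4$ percent.
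If two edges may meet twice, then we show that the minimum for $k=2$ and $n\ne3$ is exactly $\lfloor 3n/4\rfloor$.
\end{abstract}

\section{Introduction}

Unless we say otherwise, graphs have no loops or parallel edges.
In a {\em drawing}, the edges are simple curves that pass through no vertex. Two edges meet only at common ends and at finitely many proper crossings, and no three edges cross at one point.
A drawing is {\em $k$-plane} if every edge has at most $k$ crossings.
It is {\em simple} if any two edges have at most one common point, ends included, and {\em $2$-simple} if they have at most two.
A simple $k$-plane drawing is {\em saturated} if no two non-adjacent vertices can be joined so that it stays simple and $k$-plane.
Let $s_k(n)$ be the least number of edges of such a drawing on $n$ vertices.
Define $s_k'(n)$ in the same way for $2$-simple drawings.
Constants in $O(1)$ may depend on $k$.

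By Euler's formula, $s_0(n)=3n-6$ for $n\ge3$.
Brandenburg et al.~\cite{BEG} discovered that $s_1(n)$ is much smaller, at most $\frac73n+O(1)$.
Bar\'at and T\'oth~\cite{BT1} proved $s_1(n)\ge\frac{20}{9}n-O(1)$, and Huang et al.~\cite{HOZD} showed $s_1(n)=\lceil\frac73n\rceil-3$ for $n\ge5$.
The question for larger $k$ was raised by T\'oth at a Dagstuhl seminar in 2016, see \cite[Section 3.2]{HKKP} and \cite{KP}.
Two related problems have been solved.
Chaplick et al.~\cite{CKPRU} settled the version in which parallel edges may be added, for $k\ge6$.
Hoffmann and Reddy~\cite{HR} showed that the sparsest maximal $2$-planar abstract graphs have $2n+O(1)$ edges.
However, as far as we know, the leading coefficient of $s_k(n)$ was not determined for any $k\ge2$.
The best bounds were the following.

\begin{theorem}[$\cite{ABGH,BT2,CKPRU,KP}$]\label{old}
$(i)$ $n-1\le s_2(n)\le\frac43n+O(1)$.

$(ii)$ $\frac{2}{k+2}n-O(1)\le s_k(n)\le\frac{2}{k-1}n+O(1)$ for $k\ge3$.

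$(iii)$ $\lfloor 2n/3\rfloor\le s_2'(n)\le\lfloor 3n/4\rfloor$ for $n\ne3$.
\end{theorem}

The upper bound in (i) is due to Auer et al.~\cite{ABGH}.
Part (ii) is due to Klute and Parada~\cite{KP}, see also \cite{CKPRU}.
The lower bound in (i) and part (iii) are due to Bar\'at and T\'oth~\cite{BT2}.
We improve all three lower bounds.

\begin{theorem}\label{main}
$(i)$ $s_2(n)\ge\frac43(n-1)$ for $n\ge3$.

$(ii)$ If $k\ge3$ is odd, or $k\in\{4,6,8,10\}$, then $s_k(n)\ge\frac{2}{k-1}(n-1)$.

$(iii)$ If $k\ge12$ is even, then
$$s_k(n)\ge\frac{2(n-1)}{k-1+\frac1{2k-1}}.$$
\end{theorem}

\begin{theorem}\label{twosimple}
$s_2'(n)=\lfloor 3n/4\rfloor$ for every $n\ne3$.
\end{theorem}

Thus $s_2(n)=\frac43n+O(1)$, and $s_k(n)=\frac2{k-1}n+O(1)$ for every $k$ in (ii).
For even $k\ge12$ we do not obtain the exact coefficient. There the upper and lower coefficients differ by a factor of at most $1+\frac1{253}$.

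\section{Preliminaries}

We adapt the strategy that Bar\'at and T\'oth~\cite{BT1}, building on \cite{BEG}, used for $k=1$.
Curves that follow the edges and turn at the crossings force adjacencies.
Vertices of small degree are paid for by the crossings that surround them.
What remains is a weighted inequality between several types of edges, and exceptional configurations are removed by cutting the drawing in two and using induction.
For $k=1$, the unit of counting is the $K_4$ around a crossing. Our unit is a whole component of the crossing relation, together with the adjacencies forced around it.
The use of Euler's formula to count the cells that can hide vertices goes back to \cite{CKPRU,KP}.

We work on the sphere, and we may assume that the edges are polygonal.
Let $G$ be a drawing with $n$ vertices and $E$ edges, $p$ of which are uncrossed.
The crossings divide a crossed edge into two {\em stubs}, at its ends, and possibly some {\em middle segments}.
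A {\em cluster} is a minimal nonempty set of crossed edges that crosses no edge outside the set.
Let $m(C)$ and $x(C)$ be the number of edges and crossings of a cluster $C$.
The {\em core} of $C$ consists of its crossings and middle segments.
It is a connected plane multigraph with $x(C)$ vertices and $2x(C)-m(C)$ edges, so it has $x(C)-m(C)+2$ faces.

The {\em sleeve} of $C$ is a thin open neighborhood of the interiors of its edges, which narrows to a point at the vertex of each stub.
We take the sleeves so thin that they contain no vertices and meet no other edges, and their closures meet only at vertices.
The boundary of the sleeve contains $2m(C)$ arcs, the {\em links} of $C$.
A link leaves a vertex along one side of a stub, follows the edges of $C$, turns at every crossing, and arrives at a vertex along a stub. It crosses no edge, and it may be a loop.
If a face of the core contains stubs, then the links in it form one closed walk.
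In any other face of the core, the sleeve is bounded by a closed curve, a {\em ring}. We regard a ring as a loop at a new, auxiliary vertex.

Let $H$ be a plane multigraph on the vertices of $G$ and the auxiliary vertices, formed by all links, all rings, all uncrossed edges, and possibly some {\em chords}. A chord is an arc between two distinct vertices of $G$ that avoids the edges and the sleeves.
We call $H$ a {\em frame} of $G$ if any two distinct vertices joined in $H$ are adjacent in $G$.
Every sleeve is a face of $H$. The other faces contain no point of $G$, and we call them {\em empty}.
A link or a ring has a sleeve on one side and an empty face on the other.

Given a frame, an edge of $G$ is {\em short} if its ends are joined by an edge of $H$, and {\em long} otherwise.
In particular, uncrossed edges are short.
Let $a(C)$ and $b(C)$ be the number of short and long edges of $C$.
Let $S$ be the spanning subgraph of $G$ formed by the short edges, let $|S|$ be its number of edges, and let $\nu$ be its cyclomatic number. So $S$ has $n-|S|+\nu$ components.

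\begin{lemma}\label{frame}
Let $G$ be a saturated simple, or a saturated $2$-simple, $k$-plane drawing. Then $G$ has a frame $H$ with the following properties.

\noindent{\rm (i)} No chord is parallel to another edge of $H$.

\noindent{\rm (ii)} The vertices of $G$ on the boundary of an empty face are pairwise joined in $H$, and there are at most three of them.

\noindent{\rm (iii)} $S$ has at most $1+\sum_C(x(C)-m(C)+1)$ components.
\end{lemma}

\noindent{\bf Proof.}
If two distinct vertices can be connected without a crossing, then they are adjacent, since $G$ is saturated.
Hence the links, rings and uncrossed edges form a frame.
As long as two vertices of $G$ on an empty face are not joined in $H$, connect them by a chord in that face.
This gives (i) and the first part of (ii).
Four vertices on an empty face, together with a new vertex inside it, would give a plane $K_5$.

For a face $F$ of $H$, let $t(F)$ be the number of components of $H$ that meet its boundary.
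The bipartite incidence graph of faces and components is connected.
Therefore $H$ has at most $1+\sum_F(t(F)-1)$ components.
If $F$ is the sleeve of $C$, then $t(F)$ is at most the number of faces of the core, so $t(F)-1\le x(C)-m(C)+1$.
If $F$ is empty, then by (ii), $t(F)-1$ is at most the number of rings on its boundary.
Every ring is a component of $H$ and borders exactly one empty face.
The other components of $H$ correspond to those of $S$, and (iii) follows. $\Box$

\subsection{Odd faces}

In this subsection, $G$ is any simple drawing with a frame $H$.
For each crossed short edge $e$, fix an edge of $H$ with the same ends. The two form a simple closed curve $\gamma_e$.
An edge of $G$ can cross $\gamma_e$ only by crossing $e$.

\begin{lemma}\label{short}
No two short edges cross.
\end{lemma}

\noindent{\bf Proof.}
If two short edges $e$ and $f$ cross, then their four ends are distinct.
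So the closed curves $\gamma_e$ and $\gamma_f$ have exactly one common point, and they cross there. This is impossible. $\Box$

\smallskip

Consequently, $H$ and the crossed short edges form a plane multigraph $M$.
Call a face $F$ of a plane multigraph {\em odd} if there are two distinct vertices $u,v$ such that an odd number of the sides of the edges between $u$ and $v$ face $F$.
Let $\omega(C)$ be the number of odd faces of $M$ in the sleeve of $C$, and let $\omega_0$ be the number of odd empty faces.

\begin{lemma}\label{odd}
$\omega_0+\sum_C\omega(C)\le2\nu$.
\end{lemma}

\noindent{\bf Proof.}
Apart from isolated vertices, $S$ is the underlying simple graph of $M$.
We prove that any plane multigraph $M$, whose underlying simple graph has cyclomatic number $\nu$, has at most $2\nu$ odd faces.
We use induction on the number of edges.
Suppose that $M$ is simple. If $\nu=0$, then its only face is not odd. Otherwise it has $\nu+1\le2\nu$ faces.

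If $M$ is not simple, then take a closed curve formed by a loop $f$, or by two parallel edges $f$ and $f'$.
Let $M_1$ and $M_2$ be the parts of $M-f$ in the two closed discs bounded by this curve.
The faces of $M_i$ correspond bijectively to the faces of $M$ in the $i$th disc.
Oddness is preserved, since we only lose a side of a loop, or replace a side of $f$ by a side of $f'$.
The underlying simple graphs of $M_1$ and $M_2$ share exactly one vertex, or exactly one edge with its ends.
So their cyclomatic numbers add up to $\nu$, and we are done by induction. $\Box$

\smallskip

A side of a crossed edge $e$ is {\em bare} if every edge that crosses $e$ leaves the crossing to this side along a stub.

\begin{lemma}\label{bare}
Suppose that a crossed short edge $uv$ has a bare side.
Then the face of $M$ on this side is bounded by $uv$ and a walk of links $u,w_1,\dots,w_j,v$, where $j\ge1$ and $w_i\notin\{u,v\}$.
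In particular, this face is odd.
\end{lemma}

\noindent{\bf Proof.}
Let $w_1,\dots,w_j$ be the vertices of the stubs on the bare side, in the order of the crossings from $u$ to $v$. They need not be distinct from each other.
The links along this side form the stated walk.
By Lemma~\ref{short}, the stubs belong to long edges, so they are not part of $M$.
Since the drawing is simple, $w_i\notin\{u,v\}$. Thus the pair $u,v$ occurs exactly once on the boundary. $\Box$

\subsection{The construction}

For completeness, we verify the upper bounds of \cite{ABGH,KP} for every $n$.
Let $k\ge2$, and place vertices at the points $(0,j)$, $j\in\mathbb Z$, of the cylinder $(\mathbb R/\mathbb Z)\times\mathbb R$.
From $(0,j)$, draw a flat segment to $(1,j+1)$ and a steep segment to $(1,j+k+2)$.
The flat edge from $(0,j)$ crosses the steep edge from $(0,i)$ exactly if $j-k\le i\le j-1$.
So the drawing is simple, and every edge has $k$ crossings.

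The edges cut the cylinder into parallelograms, $k+1$ for each unit of height.
One of these has two vertices on its boundary, and they are adjacent. Two have one vertex, and $k-2$ have none.
If $k\ge3$, then put an isolated vertex in each parallelogram without a vertex. We get $k-1$ vertices and $2$ edges per unit.
If $k=2$, then put a pendant edge in each parallelogram with one vertex. We get $3$ vertices and $4$ edges per unit.
In both cases, no edge can be added.

Take the part between two heights that has $n-O(1)$ vertices, and add isolated vertices at one end to get exactly $n$.
Now add edges until the drawing is saturated.
Only the $O(1)$ vertices near the two ends can receive new edges, so we add $O(1)$ edges.

\section{Two crossings per edge -- Proofs of Theorems~\ref{main}\,(i) and~\ref{twosimple}}

Let $G$ be a saturated simple $2$-plane drawing with $n\ge3$, and let $H$ be the frame of Lemma~\ref{frame}.
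The crossing relation on a cluster $C$ is a path or a cycle.
In a {\em path cluster} $x(C)=m(C)-1$, and the core is an arc or a point.
In a {\em cycle cluster} $x(C)=m(C)\ge3$, and the core is a simple closed curve.
Let $z$ be the number of cycle clusters. By Lemma~\ref{frame}\,(iii),
\begin{equation}\label{count2}
n-1\le|S|-\nu+z.
\end{equation}

We need an upper bound on $|S|$.
Call a short edge $uv$ {\em exceptional} if no link joins $u$ and $v$, and the unique edge of $H$ between $u$ and $v$ has the same empty face $F$ on both sides.
In this case, some closed curve separates $u$ from $v$ and runs in $F$, apart from one crossing with that edge of $H$.
Hence that edge is $uv$ itself, and it is a cut edge of $G$.
By Lemma~\ref{frame}\,(ii), there is no third vertex of $G$ on the boundary of $F$.
Since $n\ge3$, the boundary is not just $uv$, so it contains a loop of $H$, which is a link or a ring.
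Choose one such loop, and call it the {\em guard} of $uv$.
A loop borders only one empty face, so it guards at most one edge.

We distribute weights by three rules.
\begin{enumerate}
\item A link that is not a loop gives $1$ to the short edge with the same ends.
\item An odd empty face gives $1$ to each of the at most three short edges between its vertices.
\item A guard gives $2$ to its exceptional edge.
\end{enumerate}

\begin{lemma}\label{receive}
Every short edge receives at least $2$.
\end{lemma}

\noindent{\bf Proof.}
This is clear if $uv$ is exceptional, or if two links join $u$ and $v$.
If exactly one link joins them, then an odd number of the sides of the edges of $H$ between $u$ and $v$ face empty faces.
So $uv$ receives $1$ from the link and at least $1$ from an odd empty face.
In the remaining case, the unique edge of $H$ between $u$ and $v$ borders two different empty faces, and both are odd. $\Box$

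\smallskip

Let $W(C)$ be the total weight given by the links and rings of $C$. The following inequality is the main step.

\begin{lemma}\label{give}
$W(C)\le6b(C)$ for a path cluster, and $W(C)\le6b(C)+4\omega(C)-8$ for a cycle cluster.
\end{lemma}

\noindent{\bf Proof.}
We omit $C$ from the notation.
If $g$ of the links are guards and there are $r$ rings, then $W\le2m+g+2r$.
A {\em corner link} is one that runs along two stubs of the same crossing and nothing else. It is not a loop, as $G$ is simple.

\smallskip

Case 1: $C$ is a path cluster.
Now $r=0$, and $b\ge(m-1)/2$ by Lemma~\ref{short}.
If $m=2$, then all four links are corner links, and $W=4\le6b$.
Let $m\ge3$. It suffices to show $g\le m-3$, since then $W\le3m-3\le6b$.

The first and the last crossing have two corner links each, and the other crossings have one.
This gives $m+1$ corner links and $m-1$ others.
Let $e=uv$ be an edge of $C$ with only one crossing, and let $w$ be the vertex of the third stub at this crossing.
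There are corner links from $u$ to $w$ and from $v$ to $w$.
Let $\lambda_u$ and $\lambda_v$ be the links along the other sides of the two stubs of $e$.
They are not corner links. They are different, because otherwise three links would already form the whole closed walk around the core.
We show that neither of them is a guard.

Suppose that $\lambda_u$ guards an edge $uu'$.
Then $\lambda_u$ is an uncrossed loop at $u$, and it separates $u'$ from $v$ and $w$.
So $u'$ is different from $v$ and $w$, and it is not adjacent to $w$.
Start at $u'$, go through the empty face to $\lambda_u$, cross the stub of $e$ at $u$, and follow the corner link to $w$.
The new edge $u'w$ crosses only $e$, which had one crossing and is incident to neither $u'$ nor $w$.
This contradicts saturation. The same argument applies to $\lambda_v$, so $g\le m-3$.

\smallskip

Case 2: $C$ is a cycle cluster.
Now $r\le1$, and $a\le m/2$ by Lemma~\ref{short}.
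At each crossing, the two stubs lie on the same side of the core.
If $e\in C$ is short, then an edge of $H$ joins its ends and avoids the core. So both stubs of $e$ lie on the same side of the core.
The other two stubs at the crossings of $e$ lie on this side as well. Therefore $e$ has a bare side.
By Lemma~\ref{bare}, $\omega\ge a$, and so $6b+4\omega\ge6m-2a$.
It remains to check that
$$2a+g+10\le4m.$$
There are $m$ corner links, so $g\le m$. This settles $m\ge5$.
Every stub has a corner link on one side. Hence the links that are loops correspond to disjoint pairs of stubs with a common vertex.
If $m=4$, then only the two non-crossing pairs of edges can share a vertex, so $g\le2$ and $a\le2$.
If $m=3$, then $g=0$ and $a\le1$. The inequality holds in both cases. $\Box$

\subsection{Proof of Theorem~\ref{main}\,(i)}

By Lemmas~\ref{receive}, \ref{give} and~\ref{odd},
$$2|S|\le3\omega_0+\sum_CW(C)\le6(E-|S|)+8\nu-8z.$$
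That is, $8(|S|-\nu+z)\le6E$. Together with (\ref{count2}), this gives $E\ge\frac43(n-1)$. $\Box$

\subsection{Proof of Theorem~\ref{twosimple}}

Let $G$ be a saturated $2$-simple $2$-plane drawing, and let $\mu$ be the cyclomatic number of the graph $G$.
Every cluster has $x(C)\le m(C)$. Let $z$ clusters have equality, and let $z_2$ of these have two edges.
Then $z\le z_2+(E-2z_2)/3$.
The graph $G$ has no more components than $S$, so $n-E+\mu\le1+z$ by Lemma~\ref{frame}\,(iii).

Each of the $z_2$ clusters consists of two edges that cross twice. Their four ends are distinct, since $G$ is $2$-simple.
At each of the two crossings, a link joins the vertices of the two stubs. So the two edges lie on a $4$-cycle of $G$.
Add these $4$-cycles one by one to the empty graph.
Whenever new edges appear, there are at most four of them, and the cyclomatic number increases.
At least $2z_2$ edges appear in total, so $\mu\ge z_2/2$. Consequently,
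$$n-1\le E+z-\mu\le\frac43E+\frac{z_2}3-\frac{z_2}2\le\frac43E.$$
Hence $E\ge\lceil3(n-1)/4\rceil=\lfloor3n/4\rfloor$, which matches the upper bound in Theorem~\ref{old}\,(iii). $\Box$

\section{More crossings per edge -- Proof of Theorem~\ref{main}\,(ii) and (iii)}

Let $k\ge3$. Until Section~\ref{finish}, $G$ is any simple $k$-plane drawing with a frame $H$. It need not be saturated.
Define the {\em excess} of a cluster $C$ as
$$\delta(C)=(k-1)a(C)+(k+1)b(C)-2x(C).$$
Again we omit $C$ when it is fixed.
Let $y$ be the number of crossings between two long edges of $C$.
An edge with $j$ crossings has {\em deficiency} $k-j$.
Let $\alpha$ and $\beta$ be the total deficiency of the short and of the long edges of $C$.
By Lemma~\ref{short}, $ka=x-y+\alpha$ and $kb=x+y+\beta$. Therefore
\begin{equation}\label{excess}
k\delta=2y+(k-1)\alpha+(k+1)\beta.
\end{equation}
In particular, $\delta\ge0$. Our aim is to show that $\delta+\omega\ge2$ on average, after taking the uncrossed edges into account.

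The {\em discs} of a crossed short edge $e$ are the two open discs bounded by $\gamma_e$.
If $f$ is another crossed short edge, then $\gamma_e$ and $\gamma_f$ have at most one common point.
So $f$ meets exactly one disc $D$ of $e$, and one of the discs of $f$ is a proper subset of $D$.
A {\em cap} of $C$ is an inclusion-minimal member of the family of discs of the short edges of $C$.
No short edge of $C$ meets a cap of $C$, and the caps of $C$ are pairwise disjoint.
Every disc of a short edge of $C$ contains a cap.
A cap $D$ is {\em loud} if some link of $C$ that is not a loop has an end in $D$. Otherwise $D$ is {\em quiet}.

\begin{lemma}\label{caps}
{\rm (i)} If $\delta\le2$, then $C$ has a short edge, and hence at least two caps.

\noindent{\rm (ii)} A cap that contains no crossing of $C$ is loud, and it contains an odd face counted by $\omega(C)$.

\noindent{\rm (iii)} If $\delta=0$, then $C$ has at least two loud caps, and $\omega\ge2$.
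\end{lemma}

\noindent{\bf Proof.}
(i) Suppose that $a=0$. Since $2x\le kb$, we have $\delta\ge b$. If $b=2$, then $x=1$ and $\delta=2k$. So $\delta\ge3$ in any case.\\
(ii) If the cap is a disc of $e$, then the side of $e$ facing it is bare. Apply Lemma~\ref{bare}.\\
(iii) A crossing of $C$ in a cap is between two long edges, but $y=0$ by (\ref{excess}). Apply (i) and (ii). $\Box$

\smallskip

If $k$ is odd, then $\delta$ is even, and Lemma~\ref{caps} is all we need.
For even $k$, we also have to pay for clusters of excess $1$.

\subsection{Even values of $k$}

\begin{lemma}\label{quiet}
Suppose that every long edge of $C$ crosses a short edge, and let $D$ be a quiet cap of $C$.
Then at least three edges of $C$ have two or more crossings in $D$, and one of them has at least three.
Moreover, $D$ contains at least four crossings of $C$.
\end{lemma}

\noindent{\bf Proof.}
Let $D$ be a disc of $e=uv$.
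An edge of $C$ that meets $D$ is long. It has to leave $D$ to cross a short edge, so it crosses $e$.
Therefore it has exactly one end in $D$. Direct it towards this end.

Let $\Gamma$ be the graph whose vertices are the edges of $C$ that have a crossing in $D$, two of them being adjacent if they cross in $D$.
By Lemma~\ref{caps}\,(ii), $\Gamma$ is nonempty.
No crossing in $D$ is the last one on both of its edges, since then a link would join their two distinct ends in $D$.
So different vertices of $\Gamma$ have different last crossings.
Hence every component of $\Gamma$ has at least as many edges as vertices, and it contains a cycle.
All statements follow if we show that $\Gamma$ has a vertex of degree at least $3$.

Suppose not. Then $\Gamma$ is a union of cycles.
Each of its vertices has two crossings in $D$, and each crossing of $C$ in $D$ is the first of the two on one edge and the last on the other.
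Follow the link that starts at $u$ along the side of $e$ facing $D$.
At the first crossing of $e$, it turns into $D$ along an edge, in the forward direction.
If it does not end along this edge, then it reaches the last crossing of another edge $f$.
There it turns onto the stub of $f$, or it runs backwards to the first crossing of $f$ in $D$.
The latter is again the last crossing of another edge, and the same alternative repeats.
Thus the link never returns to $e$, and it ends at a vertex in $D$.
Since $u\notin D$, the cap is loud, a contradiction. $\Box$

\begin{lemma}\label{loud}
If $k\in\{4,6,8,10\}$ and $\delta\in\{1,2\}$, then $C$ has at least $3-\delta$ loud caps.
\end{lemma}

\noindent{\bf Proof.}
The number $\alpha+\beta=km-2x$ is even.
If it is positive, then (\ref{excess}) gives $\delta=2$ and $y\le1$.
So some cap contains no crossing of $C$, and we are done by Lemma~\ref{caps}.
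Thus we may assume that every edge of $C$ has $k$ crossings, and $y=\delta k/2$.

Suppose that a long edge of $C$ crosses no short edge. Then $\delta=2$, and all $y=k$ crossings between long edges lie on this edge.
It meets at most one cap, so another cap is loud, and we are done.
Thus we may assume that Lemma~\ref{quiet} applies.
Since $y\le5\delta<4(\delta+1)$, at most $\delta$ caps are quiet.
This proves the statement if there are at least three caps.

Finally, suppose that there are exactly two caps. We show that both are loud.
Let $D$ be one of them.
For every short edge $e$ of $C$, the curve $\gamma_e$ separates the two caps.
So the discs that contain $D$ are nested. Number the short edges $e_1,\dots,e_a$ accordingly, so that $D$ is a disc of $e_1$.
For each long edge, the indices of the short edges it crosses form a nonempty interval.
Every index is covered exactly $k$ times. Hence, for $i<a$, as many intervals end at $i$ as start at $i+1$.
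So we can partition the long edges into $k$ {\em chains}, such that the intervals of each chain partition $\{1,\dots,a\}$.

For every edge in the $j$th chain, count its crossings with long edges, and let $t_j$ be the sum of these numbers.
Then $a+t_j$ is $k$ times the number of edges in the chain.
Therefore $t_1,\dots,t_k$ are congruent modulo $k$. Also,
$$t_1+\dots+t_k=2y\le2k.$$
Suppose that $D$ is quiet.
The edges of $C$ that meet $D$ cross $e_1$, so they belong to different chains.
By Lemma~\ref{quiet}, three of the $t_j$ are at least $2$, and one is at least $3$.
If every $t_j$ is at least $2$, then the sum exceeds $2k$.
If some $t_j$ is at most $1$, then those three are at least $k$ by the congruence, and the sum exceeds $2k$ again. $\Box$

\smallskip

A {\em pocket} of $C$ is an open disc that is disjoint from the sleeve of $C$, is bounded by two links of $C$ with the same ends $u\ne v$, and contains the interior of the edge $uv$ of $G$.
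We call $uv$ the {\em edge of the pocket}.

\begin{lemma}\label{pocket}
A loud cap $D$ of $C$ contains an odd face counted by $\omega(C)$, or the interior of the edge of a pocket of $C$.
\end{lemma}

\noindent{\bf Proof.}
Let $\lambda$ be a link of $C$ with ends $u\ne v$, where $u\in D$.
The edge $uv$ is short, so its interior lies in $D$ by Lemma~\ref{short}. In particular, $uv\notin C$.
Let $F$ be the face of $M$ on the sleeve side of $\lambda$. Then $F\subseteq D$.
If $F$ is not odd, then its boundary contains a second link $\lambda'$ of $C$ between $u$ and $v$.
The sleeve is connected, so it lies in one of the two discs bounded by $\lambda\cup\lambda'$.
An arc through the sleeve from $\lambda$ to $\lambda'$ separates $u$ from $v$ in this disc.
The edge $uv$ crosses neither this arc nor the links. So it lies in the other disc, which is therefore a pocket. $\Box$

\smallskip

The edge of a pocket may belong to another cluster, and it may serve several pockets.
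We deal with this by cutting, as is done for the exceptional edges in \cite{BT1}.

\begin{lemma}\label{ineq}
Let $k\in\{4,6,8,10\}$. If $G$ is a simple $k$-plane drawing with a frame and with at least one edge, then
$$\sigma(G):=p+\sum_C\bigl(\delta(C)+\omega(C)-2\bigr)\ge1.$$
\end{lemma}

\noindent{\bf Proof.}
We use induction on the number of clusters. If there are none, then $\sigma(G)=p\ge1$.

\smallskip

Case 1: Some pocket $P$ contains a cluster.
Let $uv$ be the edge of $P$. The boundary of $P$ meets $G$ only in $u$ and $v$.
Let $G_1$ be the part of $G$ in the closure of $P$. Its frame consists of the part of $H$ in $P$ and one of the two bounding links, now regarded as a chord.
Let $G_2$ be the part of $G$ outside $P$, together with a new uncrossed edge $uv$ drawn in $P$. Its frame consists of the part of $H$ outside $P$ and the new edge.

For any pair of distinct vertices other than $u,v$, all edges of $G$ and $H$ between them lie on the same side of the boundary of $P$.
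Moreover, $uv$ is a short edge of both $G_1$ and $G_2$.
So these are indeed frames, and every cluster keeps its short edges, and therefore its values of $\delta$ and $\omega$.
Both drawings have fewer clusters than $G$, and we created one uncrossed edge.
Hence $\sigma(G)=\sigma(G_1)+\sigma(G_2)-1\ge1$.

\smallskip

Case 2: No pocket contains a cluster.
Now the edge of every pocket is uncrossed.
Suppose that pockets $P$ and $P'$ of two different clusters have the same edge.
Neither pocket meets the links that bound the other, so $P\subseteq P'$ and $P'\subseteq P$. This is impossible, as their boundaries are different.
Since the caps of one cluster are disjoint, Lemma~\ref{pocket} assigns a separate odd face or uncrossed edge to every loud cap of every cluster.
If $\ell(C)$ is the number of loud caps of $C$, then we get
$$\sigma(G)\ge\sum_C\bigl(\delta(C)+\ell(C)-2\bigr).$$
By Lemmas~\ref{caps}\,(iii) and~\ref{loud}, every term is nonnegative, and it is positive if $\delta(C)>0$.

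It remains to consider the case when every cluster has excess $0$. Then $\sigma(G)\ge p$ by Lemma~\ref{caps}\,(iii).
Let $D$ be minimal among the discs of all crossed short edges of $G$.
It is a cap of a cluster with $y=0$, so it is loud. Thus some short edge has an end in $D$.
By the minimality of $D$, this edge is uncrossed. Hence $p\ge1$. $\Box$

\subsection{Proof of Theorem~\ref{main}\,(ii) and (iii)}\label{finish}

Let $G$ be a saturated simple $k$-plane drawing with the frame of Lemma~\ref{frame}.
We may assume $n\ge2$, so $G$ has an edge.
Since $|S|=p+\sum_Ca(C)$, Lemma~\ref{frame}\,(iii) gives
$$n-1\le p-\nu+\sum_C\bigl(x(C)-b(C)+1\bigr).$$
We have $2(x(C)-b(C))=(k-1)m(C)-\delta(C)$ and $E=p+\sum_Cm(C)$.
Using Lemma~\ref{odd}, we obtain
\begin{equation}\label{final}
(k-1)E-2(n-1)\ge(k-3)p+\sum_C\bigl(\delta(C)+\omega(C)-2\bigr).
\end{equation}
By Lemma~\ref{caps}\,(iii), a term of the sum can be negative only if $\delta(C)=1$, and then it is at least $-1$.

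If $k$ is odd, then every excess is even, so the right side of (\ref{final}) is nonnegative.
If $k\in\{4,6,8,10\}$, then it is at least $\sigma(G)$, which is positive by Lemma~\ref{ineq}. This proves (ii).

Let $k\ge12$ be even, and let $C$ be a cluster of excess $1$.
Since $\alpha+\beta$ is even, (\ref{excess}) gives $\alpha=\beta=0$. So $2x=k(a+b)$ and $b-a=\delta=1$.
By Lemma~\ref{caps}\,(i), $C$ has a short edge, and it crosses $k$ different long edges.
Hence $m=2b-1\ge2k-1$.
Therefore at most $E/(2k-1)$ clusters have excess $1$, and (\ref{final}) gives
$$\Bigl(k-1+\frac1{2k-1}\Bigr)E\ge2(n-1).$$
This proves (iii). $\Box$

\medskip

\noindent{\bf Remark.}
The condition $k\le10$ is used only once, to bound the number of quiet caps in Lemma~\ref{loud}.
For larger even $k$, a cluster of excess $1$ or $2$ might have three or more caps, too few of them loud, and our argument with chains does not apply to it.
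We do not know whether $\frac2{k-1}$ is the true coefficient for even $k\ge12$.

\end{document}
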